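\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cB{\mathcal B}
\def\ba{\mathbf a}
\def\bu{\mathbf u}
\def\bx{\mathbf x}
\def\bB{\mathbf B}
\def\zZ{\mathbb Z}
\def\CSP{\mathrm{CSP}}
\def\pr{\mathrm{pr}}
\let\sse=\subseteq
\let\sg=\sigma
\let\vf=\varphi
\let\eps=\varnothing

\title{Affine free algebras: bounded width in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Bounded Width Theorem, local consistency solves the Constraint
Satisfaction Problem (CSP) over a finite idempotent algebra exactly when the
algebra has no edges of the affine or unary type. The fastest algorithms known
for this class take quadratic time. We prove that every such CSP can be solved
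deterministically in time $N^{1+o(1)}$, where $N$ is the size of the instance.
No bound on the arity of the constraints is needed, and the constraints may
arrive one at a time. Then we show that the CSP over a finite structure with a
near-unanimity polymorphism can be solved in time $O(N)$. Finally, we observe
that the first result extends to no other idempotent algebra, unless sparse
linear systems over some prime field can be solved in almost linear time.
\end{abstract}

\section{Introduction}

In the Constraint Satisfaction Problem (CSP) we are given variables and
constraints on them, and look for an assignment satisfying all the
constraints. Suppose that the constraint relations come from a fixed finite
structure $\bB$, or are invariant under the operations of a fixed finite class
$\cK$ of algebras. The resulting problem, $\CSP(\bB)$ or $\CSP(\cK)$, is either
NP-complete or solvable in polynomial time \cite{Bul17,Zhuk}. This
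classification does not give the degree of the polynomial. Here we determine
the degree for the problems of \emph{bounded width} \cite{FV}, that is, those
solvable by local consistency. Their two prototypes, 2-SAT and Horn-SAT, have
long been known to be solvable in linear time \cite{APT,DG}.

The problems of bounded width were characterized by Barto and Kozik \cite{BK}
and by Bulatov \cite{Bul09}. In \cite{Bul20} Bulatov expresses the
characterization through a graph on the algebra, whose edges can be of the
semilattice, majority, affine, or unary type. Theorem~3 of \cite{Bul20} states
that if only the first two types occur, then the CSP has bounded width. In
fact, every $(2,3)$-minimal instance then has a solution, see also
\cite{Barto}. We call such algebras \emph{affine free}.

Establishing $(2,3)$-minimality involves all triples of variables. Kozik
\cite{Kozik} proved that singleton arc consistency suffices, which gives time
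$O(nN)$ for an instance of size $N$ with $n$ variables. To our knowledge this
quadratic bound is the best so far, see \cite[Section~15]{Bod}. Still weaker
sufficient conditions for solvability are due to Brady
\cite[Section~3.15]{Brady} and, in work on property testing, to Yoshida
\cite{Yoshida}. These conditions can be checked by searching graphs of
implications between subsets of the domains. However, a failed check only
shrinks a domain, and the check may have to be repeated linearly many times.

Our main result lowers the exponent to $1$, which is optimal. As in
\cite{Bul20}, all invariant relations of all arities are allowed. They are
given by lists of tuples.

\begin{theorem}\label{the:main}
Let $\cK$ be a finite class of similar finite idempotent affine free algebras.
There is a deterministic algorithm that, given an instance of $\CSP(\cK)$ of
size $N$, finds a solution or reports that there is none in time
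\[
N\cdot\exp\bigl(O((\log N)^{167/168}\log\log N)\bigr)=N^{1+o(1)}.
\]
The same total time suffices if the constraints arrive one at a time and
solvability has to be reported after each of them. In particular, $\CSP(\bB)$
is solvable in time $N^{1+o(1)}$ for every finite structure $\bB$ of bounded
width.
\end{theorem}

The proof uses two external results: Brady's theorem on stable subalgebras
\cite{Brady}, and the algorithm of Chen, Kyng, Liu, Meierhans, and Probst
Gutenberg \cite{CKLMP} for strong components of a growing digraph. Apart from
one run of the latter, our algorithm takes time $O(N\log^3N)$. It shrinks a
domain to the values that return to themselves along a closed walk, as is also
done in \cite[Section~3]{Yoshida}. The implications between subsets remain
valid when domains shrink, so one growing digraph serves for the whole
computation, and each walk is paid for by the vertices it eliminates. A
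constraint of arity $r$ needs a further idea, because we cannot afford to look
at its $r^2$ binary projections. We show how to select few of them, and how to
compute the relevant part of each in polylogarithmic time.

Next we remove the $o(1)$ for the structures of bounded strict width \cite{FV},
that is, those with a near-unanimity polymorphism. Near-unanimity terms exist
precisely in the affine free algebras with few subpowers \cite{BIMMVW}. By
\cite[Theorem~2]{Bul20}, these include the algebras all of whose edges are of
the majority type.

\begin{theorem}\label{the:nu}
Let $\cK$ be a finite class of similar finite idempotent algebras with a common
near-unanimity term, and let $r$ be fixed. For instances of $\CSP(\cK)$ with
constraints of arity at most $r$, a solution can be found, or shown not to
exist, in deterministic time $O(N)$. In particular, $\CSP(\bB)$ is solvable in
linear time for every finite structure $\bB$ with a near-unanimity
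polymorphism.
\end{theorem}

These problems are known to lie in NL \cite{DK,BKW}, but the proofs of that
fact do not give linear time. We show that a constant number of static
computations of strong components is enough.

The converse part of the Bounded Width Theorem also has a counterpart for
running time. It follows from the usual simulation of linear equations.

\begin{theorem}\label{the:converse}
Let $\cK$ be a finite class of similar finite idempotent algebras that is not
affine free. Then for some prime $p$ the solvability of sparse linear systems
over $\zZ_p$ reduces in linear time to $\CSP(\cK)$.
\end{theorem}

No almost linear algorithm for such systems is known; the standard one
\cite{Wied} is essentially quadratic. Unless one exists for some $p$, the
problem $\CSP(\cK)$ is solvable in almost linear time if and only if it has
bounded width. We do not prove that \emph{every} problem of bounded width is
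solvable in time $O(N)$. Section~\ref{sec:beyond} gives a 3-element algebra for
which this remains open.

\section{Preliminaries}

\subsection{Algebras and edges}

All algebras are finite and idempotent, and subalgebras are nonempty. We use
the same letter for an algebra and its universe. We may assume that $\cK$ is
closed under subalgebras. Fix a finite set $A$ containing the universes of all
its members, and let $d=|A|$. Constants in the $O$-notation depend on $\cK$.
Time is measured on a RAM with words of logarithmic length.

A pair $ab$ is an edge of the \emph{unary} type if the subalgebra generated by
$a,b$ has a nontrivial simple quotient whose term operations are all
projections. It is of the \emph{affine} type if there is such a quotient that
is the full idempotent reduct of a module. The class $\cK$ is \emph{affine
free} if its members have no edges of these two types. Equivalently, the
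variety it generates omits types $\mathbf 1$ and $\mathbf 2$; equivalently,
$\CSP(\cK)$ has bounded width \cite{LZ,BK,Bul20}. An operation $g$ of arity at
least 3 is \emph{near-unanimity} if its value is $x$ whenever all its
arguments, except at most one, equal $x$. Nontrivial sets and modules have no
such term, so a class with a near-unanimity term is affine free.

We write $\ba[i]$ for the $i$th entry of a tuple, $\ba[1..i]$ for its first $i$
entries, and $\pr_{ij}R$ for a binary projection of a relation. For a binary
relation $Q$ and a set $X$ let
\[
X+Q=\{b\mid (a,b)\in Q\text{ for some }a\in X\},\qquad X-Q=X+Q^{-1}.
\]
Relations are composed from left to right.

\subsection{Constraint Satisfaction Problem}

An instance of $\CSP(\cK)$ consists of a set $V$ of variables, an algebra
$A_v\in\cK$ for each $v\in V$, and constraints
$\langle(v_1,\dots,v_r),R\rangle$, where $R$ is a subalgebra of
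$A_{v_1}\times\dots\times A_{v_r}$. Its size $N$ is $|V|$ plus the sum of
$r|R|$ over all constraints. After linear time preprocessing we may assume that
no variable is repeated in a scope.

Let $\bB$ be a finite structure of bounded width. Replacing it with its core
does not affect solvability, and a solution in the core is a solution in $\bB$.
The algebra of idempotent polymorphisms of the core is affine free \cite{LZ},
and it has a near-unanimity term if $\bB$ has a near-unanimity polymorphism. So
the statements about structures in Theorems~\ref{the:main} and~\ref{the:nu}
follow from those about algebras.

A \emph{system} is a family $D=(D_v)_{v\in V}$ of nonempty sets $D_v\sse A_v$.
A tuple of a constraint is \emph{live} if its entries belong to the respective
sets $D_v$. The system is \emph{arc consistent} if, for every constraint and
every $v$ in its scope, each element of $D_v$ is the $v$-entry of a live tuple.
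Unions of arc consistent systems are arc consistent. Hence a system $D$ that
contains an arc consistent system contains a largest one. This largest system
contains every solution lying in $D$. It consists of subalgebras if $D$ does,
because the subalgebras generated by an arc consistent system again form one.
It can be computed, and maintained while the sets $D_v$ shrink, in total time
$O(N)$: one keeps the number of live tuples supporting each value in each
constraint.

\subsection{Strong components}

The strong components of a fixed digraph, and a topological order on them, can
be found in linear time. For a growing digraph we use the following result.

\begin{theorem}[\cite{CKLMP}]\label{the:scc}
There is a deterministic algorithm that explicitly maintains the strong
components of a digraph with at most $m$ vertices under at most $m$ arc
insertions in total time $m\cdot\exp(O((\log m)^{167/168}\log\log m))$.
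\end{theorem}

We keep at every vertex a label naming its component. Relabelling the smaller
of two merging components adds only $O(m\log m)$ time. If $m$ is not known in
advance, the algorithm is restarted whenever the size of the digraph doubles.

\section{Stable subalgebras and implication graphs}

\subsection{Stable subalgebras}

\begin{theorem}[Theorem~3.15.6, \cite{Brady}]\label{the:stable}
Let $\cK$ be affine free. On the finite algebras of the variety generated by
$\cK$ there is a relation $B\prec D$, read `$B$ is a stable subalgebra of $D$',
with the following properties.
\begin{itemize}\itemsep0pt
\item[(1)] If $B\prec D$ then $B$ is a subalgebra of $D$, and $\prec$ is
transitive.
\item[(2)] If $B,C\prec D$ intersect, then $B\cap C\prec D$.
\item[(3)] Images and preimages of stable subalgebras under surjective
homomorphisms are stable.
\item[(4)] Three pairwise intersecting stable subalgebras of $D$ have a common
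element.
\item[(5)] Every $D$ has an element $a$ with $\{a\}\prec D$.
\end{itemize}
\end{theorem}

Fix such a relation. We may assume that $D\prec D$ for all $D$, as adding these
pairs preserves (1)--(5). An element $a$ is \emph{stable} in $D$ if
$\{a\}\prec D$. Let $\sg(D)$ be the set of stable elements, and let
\[
\cF(D)=\{B\cap\sg(D)\mid B\prec D\}.
\]
Our algorithms need to know $\prec$ only on the members of $\cK$, which is a
finite table.

Let $R$ be a subdirect product of $D_1,\dots,D_r$. A tuple of $R$ is
\emph{stable} if all its entries are stable. A \emph{stable condition} is a
requirement $\bx[i]\in B$ with $B\prec D_i$. The next two lemmas are routine
consequences of Theorem~\ref{the:stable}.

\begin{lemma}\label{lem:helly}
Consider a family of stable conditions, several of which may concern the same
coordinate. If any two of them are satisfied by some tuple of $R$, then all of
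them are satisfied by a stable tuple of $R$.
\end{lemma}

\begin{proof}
By (3) each condition defines a stable subalgebra of $R$, and these intersect
pairwise. Replace two of them with their intersection. It is stable by (2), and
meets each of the others by (4). Repeating this, we see that the intersection
of all of them is a stable subalgebra of $R$. By (5) and (1) it contains $\ba$
with $\{\ba\}\prec R$. By (3) the entries of $\ba$ are stable.
\end{proof}

A family of sets has the \emph{Helly property} if every pairwise intersecting
subfamily has a common element. The \emph{stable part} of $\pr_{ij}R$ is its
intersection with $\sg(D_i)\times\sg(D_j)$.

\begin{lemma}\label{lem:trace}
(1) The members of $\cF(D)$ are nonempty, they include all singletons of
$\sg(D)$, and $\cF(D)$ has the Helly property.

(2) Let $Q$ be the stable part of $\pr_{ij}R$, and let $B\prec D_i$. Then
$B+\pr_{ij}R\prec D_j$ and
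\[
(B\cap\sg(D_i))+Q=(B+\pr_{ij}R)\cap\sg(D_j).
\]
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:helly} with $r=1$. In part (2), stability
follows from Theorem~\ref{the:stable}(3), and the inclusion $\sse$ is clear. If
$c$ belongs to the right side, apply Lemma~\ref{lem:helly} to the conditions
$\bx[i]\in B$ and $\bx[j]=c$.
\end{proof}

\subsection{Walks and obstructions}

A \emph{Helly network} on $V$ consists of the following data. For each $v\in V$
there is a nonempty set $S_v\sse A$ and a family $\cF_v$ of nonempty subsets of
$S_v$ that contains all singletons and has the Helly property. There is also a
list of \emph{links}. A link between $u$ and $v$ is a relation
$Q\sse S_u\times S_v$ such that $B+Q\in\cF_v$ for all $B\in\cF_u$, and
$C-Q\in\cF_u$ for all $C\in\cF_v$.

A \emph{walk} is a sequence, possibly empty, of consecutive links, each
traversed in one of the two directions. We write $pq$ for concatenation and
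$p^{-1}$ for the reverse walk. By $B\cdot p$ we denote the image of $B$ under
the composition of the relations along $p$. Clearly
\begin{equation}\label{eq:reverse}
(B\cdot p)\cap C=\eps\quad\Longleftrightarrow\quad B\cap(C\cdot p^{-1})=\eps.
\end{equation}
The \emph{implication graph} of the network has vertices $(v,B)$ with
$B\in\cF_v$. Each link $Q$ between $u$ and $v$ gives the arcs
$(u,B)\to(v,B+Q)$ and $(v,C)\to(u,C-Q)$.

Fix $Z\sse V$. Two vertices $(z,B),(z,C)$ \emph{clash} if $z\in Z$ and
$B\cap C=\eps$. A strong component $K$ is a \emph{$Z$-obstruction} if it
contains two clashing vertices, and every vertex that is reachable from $K$ and
clashes with a vertex of $K$ belongs to $K$. The following lemma combines the
2-SAT algorithm of \cite{APT} with Brady's use of the Helly property
\cite[Section~3.15]{Brady}. Systems of sets with this property also appear in
\cite[Section~4]{Yoshida}.

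\begin{lemma}\label{lem:greedy}
If a Helly network has no $Z$-obstruction, then in linear time one can find
values $\vf(z)\in S_z$, $z\in Z$, such that $\vf(z')\in\{\vf(z)\}\cdot p$ for
all $z,z'\in Z$ and all walks $p$ from $z$ to $z'$.
\end{lemma}

\begin{proof}
Go through the strong components, taking each after all other components
reachable from it. Accept a component $K$ if all arcs leaving $K$ end in
accepted vertices, and no vertex of $K$ clashes with a vertex of $K$ or with an
accepted vertex. The final set $U$ of accepted vertices is closed under arcs
and contains no clash.

Let $z\in Z$. By the Helly property some $a\in S_z$ lies in every $B$ with
$(z,B)\in U$; put $\vf(z)=a$. Let $T$ be the set of vertices reachable from
$(z,\{a\})$. No vertex of $T$ clashes with a vertex of $U$. Indeed, if
$(z',\{a\}\cdot p)$ clashes with $(z',C)\in U$, then $(z,C\cdot p^{-1})\in U$,
although $a\notin C\cdot p^{-1}$ by \eqref{eq:reverse}.

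Suppose that $T\not\sse U$, and let $K$ be the first rejected component in $T$.
All vertices outside $K$ that are reachable from $K$ lie in $U$, so none of
them clashes with a vertex of $K$. The only possible reason for rejecting $K$
is a clash inside $K$. Thus $K$ is a $Z$-obstruction, a contradiction. Hence
$T\sse U$. In particular, $(z',\{a\}\cdot p)\in U$ for every walk $p$ from $z$
to $z'\in Z$, and so $\vf(z')\in\{a\}\cdot p$.
\end{proof}

\section{Semilattice and majority: almost linear time}

In this section we prove Theorem~\ref{the:main}. The algorithm maintains a
shrinking system $D$ of subalgebras, initially $D_v=A_v$. Each $D_v$ changes at
most $d$ times. Stability of a value of $v$ always refers to the current $D_v$,
so a value may gain or lose stability as the algorithm proceeds.

\subsection{Binary projections of long relations}

Consider a constraint $\langle(v_1,\dots,v_r),R\rangle$, and sort $R$
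lexicographically. A \emph{prefix} is an initial segment, possibly empty, of a
tuple of $R$. The prefixes form a tree in which every node has at most $d$
children. The tuples extending a prefix form an interval of the sorted list. A
prefix is \emph{live} if it extends to a live tuple, and \emph{stable} if all
its entries are stable. It \emph{admits} $(i,a)$ if it extends to a live tuple
with $i$th entry $a$. We store the tree, the intervals, and the following data:
\begin{itemize}\itemsep0pt
\item for each prefix, the number of live tuples extending it;
\item for each $i,a$, a balanced tree over the sorted list, which counts the
live tuples with $i$th entry $a$ in any given interval;
\item for each tuple of $R$, live or not, a search tree of the coordinates $k$
at which its entry is not in $\sg(D_{v_k})$.
\end{itemize}
With these we can test in time $O(\log N)$ whether a prefix is stable, and
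whether it admits $(i,a)$. When a tuple ceases to be live, the update takes
time $O(r\log N)$. A change of some $D_{v_k}$ takes additional time
$O(|R|\log N)$. Over all constraints and the whole run, this is $O(N\log N)$.

When $D$ is arc consistent, the live tuples form a subdirect product of
$D_{v_1},\dots,D_{v_r}$, and Lemma~\ref{lem:helly} applies to it.

\begin{lemma}\label{lem:pairs}
Suppose that $D$ is arc consistent.

(1) Given $i\ne j$, $a\in\sg(D_{v_i})$, and $b\in\sg(D_{v_j})$, one can decide
in time $O(\log^3N)$ whether some live tuple $\bx$ has $\bx[i]=a$ and
$\bx[j]=b$.

(2) Let $\ba$ be a live stable tuple, let $a\in\sg(D_{v_i})$, and suppose that
$\ba[1..i-1]$ does not admit $(i,a)$. Then in time $O(\log^2N)$ one can find
$j<i$ such that no live tuple $\bx$ has $\bx[j]=\ba[j]$ and $\bx[i]=a$.
\end{lemma}

\begin{proof}
(1) Call a prefix \emph{good} if it is stable and admits both $(i,a)$ and
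$(j,b)$. The empty prefix is good by arc consistency, and initial segments of
good prefixes are good. A good prefix of length $r$ is a tuple of the required
kind. Conversely, suppose that such a tuple exists, and let $\bu$ be a good
prefix of length $\ell<r$. Any two of the stable conditions $\bx[k]=\bu[k]$
for $k\le\ell$, $\bx[i]=a$, and $\bx[j]=b$ are satisfied by a live tuple. By
Lemma~\ref{lem:helly} a live stable tuple satisfies them all, so $\bu$ has a
good child. It therefore suffices to find any good prefix without good
children: the answer is positive if and only if its length is $r$.

Start with the empty prefix $\bu$. Let $\ba$ be the middle tuple in the
interval of $\bu$, and find the longest good prefix $\bu'$ of $\ba$ by binary
search. If $\bu'$ has no good child, stop. Otherwise replace $\bu$ with a good
child of $\bu'$ and repeat. The new interval lies inside the old one and does
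not contain $\ba$, so it is at most half as long. Thus there are $O(\log N)$
iterations, each making $O(\log N)$ tests.

(2) By binary search find the least $j$ such that $\ba[1..j]$ does not admit
$(i,a)$. Then $1\le j<i$. No live tuple satisfies all the conditions
$\bx[k]=\ba[k]$ for $k\le j$ and $\bx[i]=a$. By Lemma~\ref{lem:helly} two of
them are already incompatible. The first $j$ conditions are satisfied by $\ba$,
and the last is compatible with the first $j-1$ by the choice of $j$. So the
incompatible pair is $\bx[j]=\ba[j]$, $\bx[i]=a$.
\end{proof}

\subsection{Selecting links}

The algorithm keeps a growing list of links, in which repetitions are allowed.
Each link is attached to a constraint and two of its coordinates $j,i$. To
\emph{compute} the link is to set its relation $Q$ to the stable part of the
projection of the live tuples onto $j,i$. This is done only when $D$ is arc
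consistent, and by Lemma~\ref{lem:pairs}(1) it takes time $O(\log^3N)$. A link
is \emph{outdated} if $D_{v_j}$ or $D_{v_i}$ has changed since it was last
computed. Changes of other domains do not make it outdated.

A \emph{position} of a constraint is a pair $(\ba,i)$ with $\ba\in R$ and
$1\le i\le r$. There are at most $N$ positions in all. The position $(\ba,i)$
is marked \emph{pending} when the constraint is read, whenever $D_{v_i}$
changes, and whenever a child of $\ba[1..i-1]$ ceases to be live. So it is
marked at most $2d+1$ times. In the last case the positions to be marked are
listed by scanning the interval of the parent prefix.

A pending position $(\ba,i)$ can be \emph{settled} when $D$ is arc consistent
and $\ba$ is live and stable. For every $a\in\sg(D_{v_i})$ such that
$\ba[1..i-1]$ does not admit $(i,a)$, we find $j$ as in
Lemma~\ref{lem:pairs}(2), and create and compute a link on the coordinates
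$j,i$. Then we remove the mark.

\begin{lemma}\label{lem:links}
Suppose that $D$ is arc consistent, no link is outdated, and no live stable
tuple has a pending position. Then the links form a Helly network with
$S_v=\sg(D_v)$ and $\cF_v=\cF(D_v)$. Every assignment $\vf$ with
$\vf(v)\in\sg(D_v)$ that satisfies all links is a solution of the instance.
\end{lemma}

\begin{proof}
Each link was last computed when its two domains were the present ones. So the
first claim follows from Lemma~\ref{lem:trace}.

For the second, take a constraint with scope $(v_1,\dots,v_r)$. We show by
induction on $i$ that $(\vf(v_1),\dots,\vf(v_i))$ is a live prefix. The case
$i=0$ is clear. Suppose that this holds for $i-1$ and fails for $i$, and let
$a=\vf(v_i)$. By Lemma~\ref{lem:helly} there is a live stable tuple $\ba$ with
$\ba[k]=\vf(v_k)$ for all $k<i$. The prefix $\ba[1..i-1]$ does not admit
$(i,a)$.

The position $(\ba,i)$ is not pending. So neither $D_{v_i}$ nor the set of live
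children of $\ba[1..i-1]$ has changed since it was last settled. At that moment
a link was created on coordinates $j,i$, with $j<i$, such that no live tuple
had the entries $\ba[j],a$ there. The set of live tuples only shrinks, so the
relation of this link never contains $(\ba[j],a)=(\vf(v_j),\vf(v_i))$. This
contradicts the assumption on $\vf$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}

A solution need not consist of stable values. To get implications that hold
for all solutions, we enlarge the members of $\cF(E)$, for $E\in\cK$, as
follows. By Theorem~\ref{the:stable}(2) every $e\in E$ lies in a least stable
subalgebra $h(e)$ of $E$. For $B\in\cF(E)$ put
\[
B^E=\{e\in E\mid h(e)\cap\sg(E)\sse B\}.
\]
Then $B\sse B^E$. Since $h(e)\cap\sg(E)$ is never empty, disjoint sets $B,C$
give disjoint sets $B^E,C^E$.

The algorithm maintains a digraph $G$ with vertices $(v,X)$, where $v\in V$ and
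$\eps\ne X\sse A_v$. Whenever a link $Q$ between variables $u,v$ is computed,
we insert the arcs
\[
(u,B^{D_u})\to(v,(B+Q)^{D_v}),\qquad (v,C^{D_v})\to(u,(C-Q)^{D_u})
\]
for all $B\in\cF(D_u)$ and $C\in\cF(D_v)$. They are labelled with the
constraint and the coordinates of the link. Arcs are never deleted.

\begin{lemma}\label{lem:valid}
Let $(u,X)\to(v,Y)$ be an arc of $G$. From the moment of its insertion on,
every live tuple of its constraint with $u$-entry in $X$ has its $v$-entry
in~$Y$.
\end{lemma}

\begin{proof}
It suffices to consider the moment of insertion. By symmetry let $X=B^{D_u}$
and $Y=(B+Q)^{D_v}$. Let $P$ be the projection of the live tuples onto $u,v$,
and let $(e,e')\in P$ with $e\in X$. By Lemma~\ref{lem:trace}(2) the set
$h(e)+P$ is stable in $D_v$. It contains $e'$, and hence $h(e')$. By the same
lemma
\[
h(e')\cap\sg(D_v)\sse(h(e)+P)\cap\sg(D_v)=(h(e)\cap\sg(D_u))+Q\sse B+Q.
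\]
Thus $e'\in Y$.
\end{proof}

Call a vertex $(v,X)$ \emph{dead} if $X\cap D_v=\eps$. Dead vertices stay dead.
When $D$ is arc consistent, Lemma~\ref{lem:valid} shows that an arc with a dead
head has a dead tail. So in a strong component either all vertices are dead or
none is. A \emph{conflict} is a pair of vertices $(v,X),(v,Y)$ that are not
dead, lie in one strong component of $G$, and satisfy $X\cap Y=\eps$. The
algorithm is the following.

\begin{itemize}\itemsep1pt
\item[1.] Replace $D$ with the largest arc consistent system it contains. If
there is none, report that the instance has no solution.
\item[2.] Compute all outdated links again, and settle all pending positions of
live stable tuples, inserting the resulting arcs into $G$.
\item[3.] If there is no conflict, report that the instance has a solution.
\item[4.] Otherwise take a conflict $(v,X),(v,Y)$, and find a simple path from
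$(v,X)$ to $(v,Y)$ inside their component. For each arc of the path, project
the live tuples of its constraint onto its two variables. Let $P$ be the
composition of these relations. Set $D_v:=\{a\mid(a,a)\in P\}$ and go to
Step~1.
\end{itemize}

\emph{Correctness.} In Step~4 the new set $D_v$ is empty or a subalgebra of the
old one, because it is defined from invariant relations by a primitive positive
formula. Every solution lying in $D$ before this step still lies in $D$ after
it. So a negative answer is correct. By Lemma~\ref{lem:valid} we have
$X+P\sse Y$, so the new $D_v$ is disjoint from $X$. Thus Step~4 strictly
shrinks $D_v$, and the algorithm terminates.

Suppose that it stops at Step~3, and consider the Helly network of
Lemma~\ref{lem:links}. The map $(v,B)\mapsto(v,B^{D_v})$ sends arcs of its
implication graph to arcs of $G$. Its values are not dead, and it preserves
disjointness. As $G$ has no conflict, the network has no $V$-obstruction.
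Lemma~\ref{lem:greedy} with $Z=V$ gives an assignment satisfying all links. By
Lemma~\ref{lem:links} it is a solution.

\emph{Running time.} Step~1 and the data structures for the constraints take
total time $O(N\log N)$. Positions are marked $O(N)$ times. Each marking puts
the tuple on a work list, and Step~2 inspects only the tuples on this list.
This suffices, since a tuple can become stable only when a domain in its scope
changes, and that causes a marking. Settling a position creates at most $d$
links, so there are $O(N)$ links. They are stored in lists at their variables,
and each is computed at most $2d+1$ times. Hence Step~2 takes total time
$O(N\log^3N)$, and $G$ has $O(N)$ vertices and arcs.

The strong components of $G$ are maintained by Theorem~\ref{the:scc}. When the
label of $(v,X)$ changes, we compare it with the labels of the at most $2^d$
vertices $(v,Y)$, and put any conflicts found in a queue. Step~3 takes pairs
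from this queue and discards those that have died. This costs $O(1)$ per change
of a label.

In Step~4 the component in question has no dead vertex. The step kills $(v,X)$,
so after the next Step~1 the entire component is dead, unless the algorithm
stops. Therefore every vertex of $G$ belongs to the chosen component at most
once. The path is found by scanning the arcs that leave the vertices of this
component, which takes total time $O(N)$. Projecting a relation $R$ takes time
$O(|R|)$. Charge this to the pair formed by the tail of the arc and its
constraint. Each such pair is charged at most once, and a constraint of arity
$r$ occurs in at most $2^dr$ pairs. So the total is again $O(N)$. Finally,
Lemma~\ref{lem:greedy} takes time $O(N)$. The stated bound follows.

If $V$ is given first and the constraints arrive one at a time, we build the
data structures of each new constraint with respect to the current $D$, mark
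its positions, and resume at Step~1. All the estimates above concern the whole
run and remain valid. This proves Theorem~\ref{the:main}.\qed

\begin{remark}
Steps 1 and 4 remove only values that are also removed by $(2,3)$-minimality,
cf.\ \cite{Kozik}. So the correctness of the algorithm includes the statement
from \cite{Bul20} that $(2,3)$-minimal instances have solutions.
\end{remark}

\section{Near-unanimity: linear time}

In this section $\cK$ has a $k$-ary near-unanimity term $g$, and the arity of
the constraints is bounded. Replace each constraint with a new variable whose
domain is its relation, joined to the variables of its scope by the graphs of
the projections. This adds finitely many algebras to $\cK$, we enlarge $A$
accordingly, and the size grows by a constant factor. So we may assume that all
constraints are binary.

Walks are now sequences of constraints. Let $D$ be an arc consistent system of
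subalgebras. By $[p]_D$ we denote the composition of the relations along $p$,
each restricted to $D$, and we put $X+_Dp=X+[p]_D$. Let $G(D)$ be the digraph
with vertices $(v,X)$, $\eps\ne X\sse D_v$, and arcs $(u,X)\to(v,X+_Dp)$ for
all one-step walks $p$ from $u$ to $v$.

Let $W$ also be an arc consistent system of subalgebras. The stable parts of
the constraints restricted to $W$ form a Helly network with $S_v=\sg(W_v)$ and
$\cF_v=\cF(W_v)$. We call it the \emph{network of $W$}, and the notation
$B\cdot p$ refers to it. Applying Lemma~\ref{lem:trace}(2) at each step of a
walk $p$ from $u$ to $v$, we get
\begin{equation}\label{eq:stable-walk}
\{b\}\cdot p=(\{b\}+_Wp)\cap\sg(W_v)\qquad\text{for }b\in\sg(W_u).
\end{equation}

\subsection{Absorbing systems}

A subalgebra $B$ \emph{absorbs} an algebra $E$ if $g(x_1,\dots,x_k)\in B$
whenever all the $x_i$ are in $E$ and at most one is outside $B$. A nonempty
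intersection of absorbing subalgebras is absorbing. A system $W$ absorbs $D$ if
$W_v$ absorbs $D_v$ for all $v$. The first lemma and the telescoping step in
the second are standard in the theory of absorption, cf.\ \cite{BK,Kozik}.

\begin{lemma}\label{lem:absorb}
(1) If $Q$ is a subdirect product of $E$ with itself and $c\in E$, then
$\{c\}-Q$ absorbs~$E$.

(2) Let $D$ be an arc consistent system of subalgebras, and let $B_v$ absorb
$D_v$ for each $v$. Then the largest arc consistent system $W$ contained in
$(B_v)$, if it exists, absorbs $D$.
\end{lemma}

\begin{proof}
(1) Apply $g$ to $k$ pairs from $Q$, all but one of which have second entry
$c$.

(2) Fix an argument of $g$. The sets $g(W_v,\dots,W_v,D_v,W_v,\dots,W_v)$, with
$D_v$ in that argument, form an arc consistent system, since $g$ preserves the
constraints. This system is contained in $(B_v)$, and hence in $W$.
\end{proof}

\begin{lemma}\label{lem:separate}
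Let $W$ absorb $D$, both being arc consistent systems of subalgebras. Let $w$
be a closed walk at $z$, and let $B,C\in\cF(W_z)$ be disjoint sets with
$B\cdot w=B$ and $C\cdot w^{-1}=C$. Then $B+_Dw$ and $C+_Dw^{-1}$ are disjoint.
\end{lemma}

\begin{proof}
Otherwise $(b_0,c_0)\in[w^2]_D$ for some $b_0\in B$, $c_0\in C$. Consider the
digraph on $\sg(W_z)$ with an arc from $a$ to each element of $\{a\}\cdot w$.
Its arcs belong to $[w]_W\sse[w]_D$. Every element of $B$ has an in-neighbour
in $B$, and every element of $C$ has an out-neighbour in $C$. Going backward
from $b_0$ inside $B$ we reach an element $b$ on a directed cycle. Going
forward from $c_0$ we reach a directed cycle contained in $C$. Let $L$ be a
large common multiple of the two cycle lengths. Then for some $c$ on the second
cycle
\[
(b,c)\in[w^L]_D,\qquad (b,b),(c,c)\in[w^L]_W.
\]
Let $e_i=g(c,\dots,c,b,\dots,b)$ with $i$ copies of $c$, so that $e_0=b$ and
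$e_k=c$. Take $i-1$ realizations of $w^L$ in $W$ from $c$ to $c$, one in $D$
from $b$ to $c$, and $k-i$ in $W$ from $b$ to $b$. Applying $g$ to them gives a
realization from $e_{i-1}$ to $e_i$, which lies in $W$ by absorption. Hence
$(b,c)\in[w^{Lk}]_W$. By \eqref{eq:stable-walk}, $c\in B\cdot w^{Lk}=B$, a
contradiction.
\end{proof}

\subsection{Lifting obstructions}

The next lemma shows that an obstruction in an absorbing subsystem is already
visible in $G(D)$.

\begin{lemma}\label{lem:lift}
Let $W$ absorb $D$, both being arc consistent systems of subalgebras. If the
network of $W$ has a $Z$-obstruction, then some strong component of $G(D)$
contains vertices $(z,X),(z,Y)$ with $z\in Z$, $X\cap Y=\eps$, and
$X\cap W_z\ne\eps$.
\end{lemma}

\begin{proof}
Let $K$ be a $Z$-obstruction with two clashing vertices at $z\in Z$, and let
$\cB=\{B\mid(z,B)\in K\}$. All walks in this proof are closed walks at $z$. The
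definition of an obstruction and \eqref{eq:reverse} give two facts.
\begin{itemize}\itemsep1pt
\item[(a)] For all $B,C\in\cB$ there is $w$ with $B\cdot w=C$. If $B\in\cB$ and
$B\cdot ww'\in\cB$, then $B\cdot w\in\cB$.
\item[(b)] If $B,C\in\cB$ and $C$ is disjoint from $B\cdot w$, then
$C\cdot w^{-1}$ is disjoint from $B$ and belongs to $\cB$.
\end{itemize}
Since $\cB$ contains two disjoint sets, (a) and (b) imply that each of its
members is disjoint from some other member.

A \emph{lift} of $C\in\cB$ is a set $B+_Dw$, where $B\in\cB$ and $B\cdot w=C$.
The set $C$ is a lift of itself and is contained in all its lifts. If $X$ is a
lift of $C$ and $C\cdot w\in\cB$, then $X+_Dw$ is a lift of $C\cdot w$. We say
that $w$ \emph{resets} $B\in\cB$ if $B\cdot w\in\cB$ and $X+_Dw=B+_Dw$ for
every lift $X$ of $B$.

\smallskip\noindent{\sc Claim 1.} Every $B\in\cB$ is reset by some walk.

Among the walks $w$ with $B\cdot w=B$, choose one for which $B+_Dw$ is maximal
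under inclusion. Let $X=B'+_Dp$ be a lift of $B$, where $B'\cdot p=B$, and
choose $q$ with $B\cdot q=B'$. Then $B\sse X\sse B+_Dqp$, so
\[
B+_Dw\sse X+_Dw\sse B+_Dqpw.
\]
Since $B\cdot qpw=B$, maximality makes these three sets equal.

\smallskip\noindent{\sc Claim 2.} Let $w=w_1w_2w_3$ and $B,B\cdot w\in\cB$. If
$w_2$ resets $B\cdot w_1$, then $w$ resets $B$.

Indeed, for a lift $X$ of $B$, both $X+_Dw_1$ and $B+_Dw_1$ are lifts of
$B\cdot w_1$. So $w_2$ takes them to the same set.

\smallskip\noindent{\sc Claim 3.} All vertices $(z,B+_Dw)$, where $B\in\cB$ and
$w$ resets $B$, lie in one strong component of $G(D)$.

Each of these sets is a lift, so it suffices to reach $B+_Dw$ from an arbitrary
lift $X$ of an arbitrary $C\in\cB$. Choose $p$ with $C\cdot p=B$. Then $X+_Dp$
is a lift of $B$, and $X+_Dpw=B+_Dw$.

\smallskip\noindent{\sc Claim 4.} There is a walk $y$ such that
$B\cdot y\in\cB$ for at least one $B\in\cB$, and $y$ resets every such $B$.

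Among the walks with the first property, choose $y$ with the fewest sets
$B\in\cB$ such that $B\cdot y\in\cB$ and $y$ does not reset $B$. Suppose that
such a $B$ exists, and let $y'$ reset $B\cdot y$. By Claim~2, $yy'$ resets $B$.
If $B'\in\cB$ and $B'\cdot yy'\in\cB$, then $B'\cdot y\in\cB$ by (a). If, in
addition, $y$ resets $B'$, then so does $yy'$ by Claim~2. Thus $yy'$ is a
better choice than $y$, a contradiction.

\smallskip
Take $y$ and $B$ as in Claim~4, and take $C_1\in\cB$ disjoint from $B\cdot y$.
By (b), $C_1\cdot y^{-1}\in\cB$. By (a) there are $p,q$ with $B\cdot yp=C_1$
and $C_1\cdot y^{-1}q=B$. Put $w_0=ypy^{-1}q$, so that $B\cdot w_0=B$. Let
$C_0\in\cB$ be disjoint from $B$. By (b) and induction, all the sets
$C_0\cdot w_0^{-j}$ belong to $\cB$ and are disjoint from $B$. As $\cB$ is
finite, one of them, say $C$, satisfies $C\cdot w_0^{-j}=C$ for some $j\ge1$.

Put $w=w_0^j$. Then $B\cdot w=B$ and $C\cdot w^{-1}=C$, and both $w$ and
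$w^{-1}$ contain $y$ as a segment. By (a) and Claims 2 and 4, $w$ resets $B$
and $w^{-1}$ resets $C$. Let $X=B+_Dw$ and $Y=C+_Dw^{-1}$. By Claim~3 the
vertices $(z,X),(z,Y)$ lie in one strong component. The sets $X,Y$ are disjoint
by Lemma~\ref{lem:separate}, and $B\sse X\cap W_z$.
\end{proof}

\begin{lemma}\label{lem:pin}
If the network of $W$ has no $Z$-obstruction, then in linear time one can find
values $\vf(z)$, $z\in Z$, for which there is an arc consistent system $U$ with
$U_z=\{\vf(z)\}$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Take $\vf$ from Lemma~\ref{lem:greedy}. Let $U_v$ be the intersection of
$\sg(W_v)$ with all the sets $\{\vf(z)\}\cdot p$, where $p$ is a walk from some
$z\in Z$ to $v$. These sets intersect pairwise, by Lemma~\ref{lem:greedy} and
\eqref{eq:reverse}. So $U_v\ne\eps$ by the Helly property, and
$U_z=\{\vf(z)\}$ for $z\in Z$. Let $q$ be a one-step walk from $u$ to $v$, and
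let $a\in U_u$. For each $z$ and $p$ as above we have
$a\in\{\vf(z)\}\cdot pq^{-1}$, that is, $\{a\}\cdot q$ meets
$\{\vf(z)\}\cdot p$. By the Helly property $\{a\}\cdot q$ meets $U_v$. Thus $U$
is arc consistent.
\end{proof}

\subsection{Proof of Theorem~\ref{the:nu}}

The algorithm builds instances $\cP_0,\cP_1,\dots$, each with a distinguished
set $Z_t$ of variables. Here $\cP_0$ is the input and $Z_0=V$. Round $t$ is as
follows.

\begin{itemize}\itemsep1pt
\item[1.] Compute the largest arc consistent system $D=D^t$ of $\cP_t$. If
there is none, reject.
\item[2.] Compute the strong components of $G(D)$. Call a component \emph{bad}
if it contains vertices $(z,X),(z,Y)$ with $z\in Z_t$ and $X\cap Y=\eps$. If no
component is bad, accept.
\item[3.] In each bad component $K$ choose such $z,X,Y$. Find closed walks
$p,q$ at $z$, given by simple paths in $K$, with $X+_Dp=Y$ and $Y+_Dq=X$. Put
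\[
E_K=[pq]_D,\qquad F_K=\{a\mid(a,a)\in[p]_D\cap[q]_D\}.
\]
If $F_K=\eps$, reject. Otherwise create a variable $z_K$ with domain $F_K$, and
a constraint on $(z,z_K)$ with the relation $R_K=E_K\cap(D_z\times F_K)$.
\item[4.] Let $\cP_{t+1}$ be $\cP_t$ restricted to $D$, together with the new
variables and constraints. Let $Z_{t+1}$ be the set of new variables.
\end{itemize}

The new domains and relations are subalgebras. For the set $X$ chosen in $K$ we
have
\begin{equation}\label{eq:kill}
X+E_K=X,\qquad X\cap F_K=\eps,
\end{equation}
the second because $X+_Dp$ is disjoint from $X$. A solution $\vf$ of $\cP_t$
lies in $D$ and satisfies $\vf(z)\in F_K$. It extends to $\cP_{t+1}$ by
$\vf(z_K)=\vf(z)$. So the algorithm rejects only instances without solutions.

\emph{The number of rounds.} For $Q\sse A^2$ let $\rho(Q)$ be the number of
distinct sets $S+Q$ with $S\sse A$. Then $1\le\rho(Q)\le2^d$ and
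$\rho(Q_1\circ Q\circ Q_2)\le\rho(Q)$ for all $Q_1,Q_2$. We have
$S+R_K=(S+E_K)\cap F_K$. By \eqref{eq:kill}, both $X$ and $\eps$ are of the
form $S+E_K$, and they have the same intersection with $F_K$. Hence
\[
\rho(R_K)<\rho(E_K).
\]
If $t\ge1$, a variable $z\in Z_t$ occurs in only one constraint of $\cP_t$,
whose relation $R_{K'}$ was created in round $t-1$. The nonempty closed walk
$pq$ must enter $z$ through this constraint. Restricting a relation to $D$
amounts to composing it with subsets of the diagonal. So
$E_K=Q_1\circ R_{K'}\circ Q_2$ for some $Q_1,Q_2$, and therefore
$\rho(R_K)<\rho(R_{K'})$. The largest value of $\rho$ on the newly created
relations thus decreases in each round, and there are at most $2^d$ rounds.

Each round takes time linear in the size of $\cP_t$, because the searches in
Step~3 run in disjoint components. It creates at most $2^d|Z_t|$ variables.
Hence all rounds together take time $O(N)$.

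\emph{Constructing a solution.} Suppose that the algorithm accepts in round
$T$. For $t=T,T-1,\dots,0$ we find, in linear time, values $\vf_t(z)$ for
$z\in Z_t$ such that $\cP_t$ has an arc consistent system equal to
$\{\vf_t(z)\}$ at each $z\in Z_t$. Then $\vf_0$ is a solution of the input.

Let $W$ be the largest arc consistent system of $\cP_t$ that is contained in
$D^t$ and satisfies
\[
W_z\sse\{\vf_{t+1}(z_K)\}-E_K
\]
for each bad component $K$ of round $t$ and its chosen variable $z$. For $t=T$
this is just $D^T$. For $t<T$ it exists, since the system found for $\cP_{t+1}$
restricts to a system with these properties. The relation $E_K$ is subdirect in
$D^t_z\times D^t_z$, so $W$ absorbs $D^t$ by Lemma~\ref{lem:absorb}.

Let $K$ be bad, with chosen vertex $(z,X)$. Since $\vf_{t+1}(z_K)\in F_K$, it
follows from \eqref{eq:kill} that $X\cap W_z=\eps$. Then $X'\cap W_v=\eps$ for
every $(v,X')\in K$. Indeed, starting from an element of $X'\cap W_v$, we could
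follow a path from $(v,X')$ to $(z,X)$ inside $W$ and arrive in $X\cap W_z$. By
Lemma~\ref{lem:lift} the network of $W$ has no $Z_t$-obstruction. Now
Lemma~\ref{lem:pin} gives $\vf_t$. This proves Theorem~\ref{the:nu}.\qed

\subsection{Beyond near-unanimity}\label{sec:beyond}

The following example shows what a linear time algorithm for all affine free
algebras would have to do. On $\{0,1,\top\}$ let $m(x,y,z)$ be the majority
value if no argument is $\top$. Otherwise let it be the first argument
different from $\top$, or $\top$ if there is none. Every subset is a
subalgebra. The pair $01$ is a majority edge and the other two pairs are
semilattice edges, so the algebra is affine free.

For a Boolean clause $c(u,v)$ let $R_c$ consist of the triples $(z,u,v)$ such
that either $u=v=\top$, or $u,v\in\{0,1\}$ and $z=\top$ implies $c(u,v)$. This
relation is invariant under $m$. To see this, note that the output has
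$z=\top$ only if all three inputs do. In that case its pair $(u,v)$ is one of
the input pairs, or the majority of three pairs satisfying $c$.

Such constraints encode a collection of 2-CNF formulas in which a clause is
switched on when its guard $z$ takes the value $\top$. When the active clauses
of a connected formula become unsatisfiable, all its variables are forced to
$\top$, and this switches on clauses in other formulas. The order in which
clauses appear is revealed only as the formulas fail. Theorem~\ref{the:main}
solves this problem in time $N^{1+o(1)}$. We do not know whether time $O(N)$,
or even $N(\log N)^{O(1)}$, is possible.

\section{Affine and unary: linear equations}

The size of a sparse linear system is the number of its variables, equations,
and nonzero coefficients.

\begin{proof}[Proof of Theorem~\ref{the:converse}]
Some $B\in\cK$ has a homomorphism $\pi$ onto a nontrivial algebra $M$ that is a
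set or the full idempotent reduct of a module. In the first case let $p=2$, and
identify a 2-element subset $M_0$ of $M$ with $\zZ_2$. In the second let $p$ be
a prime dividing $|M|$, and let $M_0$ be the submodule $\{x\mid px=0\}$. In
both cases $M_0$ is a nonzero vector space over $\zZ_p$. Fix a nonzero
$e\in M_0$. The relations $x+y=z$, $x=0$, and $x=e$ on $M_0$ are invariant
under the operations of $M$. Their preimages under $\pi$ are therefore
subalgebras of powers of $B$.

As $p$ is fixed, a sparse system over $\zZ_p$ can be rewritten in linear time,
with auxiliary variables, using only equations $x+y=z$, $x=0$, and $x=1$. It is
solvable in $\zZ_p$ if and only if it is solvable in $M_0$ with $e$ in place of
$1$. For one direction use the map $c\mapsto ce$, and for the other a linear
functional taking $e$ to $1$. Replacing each equation with the corresponding
preimage gives an equivalent instance of $\CSP(\cK)$ of linear size.
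\end{proof}

\end{document}
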